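# Stable preferred directions in isotropic universes from vector dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector fields can break rotations while their energy-momentum tensor is isotropic on-shell, so that a preferred direction appears only in the perturbations. This mechanism was proposed for the temporally extended triad, whose stability has remained open. We show that this configuration has a zero-energy short-wavelength mode in every $SO(3)$-invariant multi-Proca theory built from the fields and their field strengths. In the original model, its preferred direction is moreover unobservable at every order in perturbation theory. We then obtain a stable realisation by giving up the internal symmetry. Every parity-even, scale-covariant theory of three or more Abelian gauge fields with positive magnetic energy has exact FLRW solutions. When their short-wavelength modes are stable, these solutions attract all expanding magnetic Bianchi I universes with the same flux. We give explicit models with any equation of state $-1<w<-1/3$, stable subluminal vector modes and $c_{\rm gw}=1$, in which scalar perturbations source gravitational waves at linear order.

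## I. Introduction

The measurement of the speed of gravitational waves (GWs) has drawn attention to dark energy models that differ from each other in how they realise the Cosmological Principle. Beltrán Jiménez and Heisenberg [1] surveyed the possibilities for vector fields and put forward a new one, the temporally extended triad
$$A^a{}_\mu=\phi^a(t)\delta^0_\mu+A(t)\delta^a_\mu .\tag{1}$$
The vector $\phi^a$ selects a direction, but for suitable Lagrangians the metric is exactly FLRW. They argued that this direction reappears as a mixing of scalar and vector perturbations.

The idea was recently developed by Beltrán Jiménez and Tsujikawa [2]. They cancelled the anisotropic stress in a larger class of $SO(3)$-invariant theories by imposing two conditions on the interactions, and found a linear coupling between scalar and tensor modes. They left two problems open: to determine the stable parameter space, and to find a principle that selects the interactions.

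Related effects are known in other systems. Elastic dark energy with cubic symmetry [3] and icosahedral inflation [4] have isotropic backgrounds and anisotropic perturbations. There the isotropy of the pressure is either assumed or enforced by a discrete group, which then excludes a single preferred axis. Three or more Maxwell fields uniformly coupled to an inflaton isotropise the expansion [5], and the magnetic gaugid is a local attractor [6], but both theories have an internal rotation group.

In this work we address the two problems of [2] and establish the following.

- The configuration (1) is never stable in the usual sense of positive kinetic and gradient energies. In the model of [1], it produces no mixing in any observable.
- Gauge invariance and one scaling law suffice to obtain exact FLRW solutions, with no continuous or discrete internal rotations and no relation among the couplings. Stability at short distances then forces the universe to isotropise.
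- Explicit stable and subluminal models retain a preferred direction, or a completely anisotropic response, throughout the accelerated phase.

We use the signature $(-+++)$ and denote the reduced Planck mass by $M$. The vectors $A^a{}_\mu$, $a=1,\dots,N$, have Abelian field strengths $F^a_{\mu\nu}$, and $Y=A^a{}_\mu A^{a\mu}$. In an orthonormal frame, $F^a_{0i}$ and $\frac12\epsilon_{ijk}F^a_{jk}$ form $3\times N$ matrices $E$ and $B$, with the spatial index first, and $D=\partial\mathcal L/\partial E$. The matrix inner product is $X\cdot X'={\rm tr}\,X^{\sf T}X'$. The antisymmetric, symmetric and symmetric traceless parts of $X$ are $X_A$, $X_S$ and $X_T$. A quadratic form and its self-adjoint operator share a symbol, as in $C(\Sigma)=\Sigma\cdot C\Sigma$.

## II. Hidden anisotropy in multi-Proca and gauge theories

We consider Lagrangians $\mathcal L(A,F)$ minimally coupled to Einstein gravity, with no direct coupling to matter. Let us introduce Stückelberg fields through $\delta A^a{}_\mu=\partial_\mu\theta^a+\alpha^a{}_\mu$. The two-derivative part of the quadratic action consists of the Einstein-Hilbert term and the Hessian of $\mathcal L$ evaluated on $\delta A={\rm d}\theta$, $\delta F={\rm d}\alpha$. The mixing with the metric contains at most one derivative. Hence $c_{\rm gw}=1$ in all these theories, and the vector modes can be studied separately at short distances.

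Time derivatives appear in $v=(A^a{}_0,E)$ and not in $y=(A^a{}_i,B)$. The energy of a mode with wave vector $\vec k$ is therefore proportional to
$$\mathcal E=\mathcal L_{vv}(\delta v,\delta v)-\mathcal L_{yy}(\delta y,\delta y),\tag{2}$$
subject to
$$\vec k\times\delta\vec A^a=0,\qquad \vec k\cdot\delta\vec B^a=0,\qquad \vec k\cdot\delta\vec D^a=0 .\tag{3}$$
We call a configuration *stable* if $\mathcal E>0$ for every $\vec k\neq0$ and every non-zero variation obeying (3). This is the usual requirement of positive kinetic and gradient terms. If $\mathcal L$ depends only on $F$, the variations $\delta A^a{}_\mu$ are omitted.

### A. Temporally extended triad configuration

Our first result holds for arbitrary interactions.

*In any $SO(3)$-invariant multi-Proca theory $\mathcal L(A,F)$, a solution of the form (1) with $\phi^a\ne0$ admits a non-zero variation obeying (3) with $\mathcal E=0$. It is therefore not stable.*

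To show this, fix $A^a{}_i$, $E$ and $B$ at their triad values and regard $\mathcal L$ and $D$ as functions of $\vec\phi$. Invariance under simultaneous spatial and internal rotations gives
$$\mathcal L=f(\phi^2),\qquad D_{ia}=d_0\delta_{ia}+d_1\phi_i\phi_a+d_2\epsilon_{iab}\phi_b ,\tag{4}$$
where the $d_n$ depend on $\phi^2$. Now vary only $\vec\phi$, with $\delta\vec\phi\perp\vec\phi$. In a basis whose third axis is $\vec\phi$, the upper left $2\times2$ block of $\delta D$ vanishes. Thus $\delta D$ is singular and (3) holds for some $\vec k$. The energy of this variation is
$$\mathcal E=2f'(\phi^2)\,|\delta\vec\phi|^2 .\tag{5}$$
The background equation for the temporal components is $f'\phi^a=0$, so $\mathcal E=0$, as claimed.

Equation (5) also holds off-shell. If $f''\neq0$, an arbitrarily small local change of $|\vec\phi|$ makes $\mathcal E$ negative, so there are ghosts arbitrarily close to the extended triad. The mode is soft for the same reason as in a solid that breaks rotations spontaneously [7].

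For the theories of [2] the degeneracy is stronger. For $A^a{}_i\propto\delta^a_i$, $B=0$ and arbitrary $E$, their Lagrangian (2.4) depends on the direction of $\vec\phi$ only through the term $-\frac14(2a_3+a_4)|\phi^a\vec E^a|^2$. Their isotropy conditions include $2a_3+a_4=0$. Both variations $\delta\vec\phi\perp\vec\phi$ then have $\delta D=0$ and are null vectors of $\mathcal L_{vv}$. Two kinetic terms thus vanish for every $\vec k$ and for all values of the remaining parameters.

The model of [1] is $\mathcal L=\mathcal K(Y,Z_i)$, where the $Z_i$ are the invariants of the field strengths and the extended triad is the branch $\mathcal K_Y=0$. The mixing was attributed there to the term $\mathcal K_{YY}(\delta Y)^2$. However, the following holds.

*Let $A$, $\vec\phi$ and $\mathcal K_{YY}$ be non-zero. For perturbations decaying at spatial infinity, the metric, the field strengths and the matter fields obey rotationally invariant equations, independent of $\vec\phi$, at every order.*

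The divergence of the vector equations gives $\nabla_\mu(\lambda A^{a\mu})=0$, with $\lambda=\mathcal K_Y$. If $\lambda$ vanishes below order $n$, its $n$-th order part satisfies
$$\partial_t(a^3\phi^a\lambda_n)=aA\,\partial_a\lambda_n .\tag{6}$$
At each time, contract this with a vector $\vec m\neq0$ orthogonal to both $\vec\phi$ and its time derivative. We obtain $\vec m\cdot\vec\nabla\lambda_n=0$, so $\lambda_n=0$. By induction $\mathcal K_Y=0$ at all orders, and this can be solved as $Y=Y_*(Z_i)$.

The Einstein and vector equations are now those of the gauge theory $\mathcal K(Y_*(Z_i),Z_i)$ around an isotropic triad. The condition $Y=Y_*$ does not restrict its solutions, because it can be reached by a gauge transformation with parameters $\phi^a\theta$. At each order this requires solving a transport equation for $\theta$ along $\phi^aA^{a\mu}$, whose time component is non-zero. As in Nambu's formulation of electrodynamics [8], the constraint on $Y$ only fixes a gauge.

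### B. Gaugid configuration without internal symmetry

We now consider $N\geq3$ gauge fields and assume that

1. $\mathcal L(F)$ is parity even, and smooth near all configurations with $E=0$ and ${\rm rank}\,B=3$;
2. $\mathcal L(\lambda F)=\lambda^\gamma\mathcal L(F)$ for $\lambda>0$, with $0<\gamma<1$;
3. the magnetic energy $W(B)=-\mathcal L|_{E=0}$ satisfies $W\geq c|B|^\gamma$ for some $c>0$.

Nothing is assumed about the internal indices. We allow for comoving perfect fluids with densities $\rho_j\geq0$ and constant equations of state $w_j\geq0$. The homogeneous magnetic configurations are
$$F^a_{jk}=\epsilon_{ijk}b^{ia},\qquad {\rm d}s^2=-{\rm d}t^2+a^2(t)G_{ij}(t)\,{\rm d}x^i{\rm d}x^j,\qquad\det G=1,\tag{7}$$
where $b$ is a constant flux matrix. The metric is FLRW when its shape $G$ is constant. Our main result is the following.

*For every $b$ of rank three there are exact FLRW solutions, on which the vector fields have*
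$$w=-1+\tfrac23\gamma .\tag{8}$$
*If the FLRW solutions with flux $b$ are stable, they all have the same shape $G_*$. Every expanding solution (7) then satisfies $G\to G_*$, and its shear divided by $H$ tends to zero, however large the initial anisotropy.*

We begin with existence. Writing $G=S^{\sf T}S$ with $\det S=1$, we have $B=a^{-2}Sb$. By rotational invariance and scaling,
$$\rho=a^{-2\gamma}V(G),\qquad V(G)=W(Sb).\tag{9}$$
Parity gives $D=0$, so the vector equations hold and there is no momentum density. Varying the energy at fixed flux gives the stress
$$T=(\gamma-1)W\,\mathbb 1-W'B^{\sf T},\qquad W'=\partial W/\partial B ,\tag{10}$$
where we used Euler's relation $W'\cdot B=\gamma W$.

We give the space of shapes the metric $|\dot G|^2=\frac14{\rm tr}(G^{-1}\dot G)^2$, which equals the square of the shear. The traceless part of (10) is then $-a^{-2\gamma}\nabla V$. Define ${\rm d}\tau=a^{-\gamma}{\rm d}t$, $\mathcal H=a^\gamma H$ and $r_j=a^{2\gamma}\rho_j$. The Einstein and fluid equations become the autonomous system
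$$\begin{gathered}\nabla_\tau G_\tau+(3-\gamma)\mathcal H\,G_\tau+M^{-2}\nabla V=0,\qquad \partial_\tau r_j=-(3+3w_j-2\gamma)\mathcal H\, r_j,\\ 3M^2\mathcal H^2=U+\sum_jr_j,\qquad U=\tfrac12M^2|G_\tau|^2+V ,\end{gathered}\tag{11}$$
with $G_\tau={\rm d}G/{\rm d}\tau$.

Since $b$ has rank three, assumption 3 bounds $V$ below by a positive multiple of $({\rm tr}\,G)^{\gamma/2}$. The sublevel sets of $V$ are therefore compact, and $V$ has a minimum. At any critical point of $V$, a constant $G$ solves (11) for any matter content, and
$$W'B^{\sf T}=s\,\mathbb 1,\qquad s=\tfrac13\gamma\rho=\tfrac12(\rho+p).\tag{12}$$
This proves existence and (8). Obtaining an isotropic tensor by minimising at fixed determinant is the idea behind Lewis's lemma in convex geometry [9]. The scaling law ensures that the minimum does not move as the universe expands.

We next show that stability makes every critical point a minimum. At such a point, define a quadratic form on $3\times3$ matrices by $s\,q(X)=W''(XB,XB)$. Rotational invariance gives $W'\cdot\Omega B=0$ for antisymmetric $\Omega$. Differentiating this identity and Euler's relation along $XB$, and using (12), we find
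$$q(\Omega,X)=\Omega\cdot X,\qquad q(\mathbb 1,X)=(\gamma-1)\,{\rm tr}X .$$
Consequently,
$$q(X)=\tfrac13(\gamma-1)({\rm tr}X)^2+|X_A|^2+C(X_T),\tag{13}$$
where $C$ is a quadratic form on symmetric traceless matrices. Its fifteen components are the shear moduli, and the isotropy of the background imposes no relation among them.

If $X\neq0$ is singular, the variation $\delta B=XB$, $\delta E=0$ obeys (3) for $\vec k$ in the kernel of $X^{\sf T}$, since $\delta D=0$ by parity. Stability then requires $q(X)>0$. Take $X=\Sigma-\ell\,\mathbb 1$, where $\Sigma\neq0$ is symmetric and traceless and $\ell$ is one of its eigenvalues. This gives
$$C(\Sigma)>3(1-\gamma)\ell^2\geq0 .\tag{14}$$
Along the geodesic $S\to e^{\xi\Sigma}S$ we have
$$\frac{{\rm d}^2}{{\rm d}\xi^2}W(e^{\xi\Sigma}B)\Big|_{\xi=0}=s\left[C(\Sigma)+|\Sigma|^2\right]>0 .\tag{15}$$
All critical points of $V$ are thus non-degenerate minima. Their basins under the gradient flow are open and disjoint, and they cover the space of shapes because the sublevel sets are compact. This space is connected, so there is exactly one critical point $G_*$.

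Finally, (11) implies
$$\partial_\tau U=-(3-\gamma)M^2\mathcal H\,|G_\tau|^2,\qquad 3M^2\mathcal H^2\geq V(G_*)>0 .\tag{16}$$
An expanding solution therefore expands forever, remains in a compact set and has $r_j\to0$. By LaSalle's invariance principle it approaches the largest invariant set with $G_\tau=0$, namely $G=G_*$. This completes the proof.

The attractor is also stable against small homogeneous electric fields. Stability makes $\mathcal L_{EE}$ invertible, since a null vector would obey (3) and have $\mathcal E=0$. We can therefore express $E$ through the conserved electric flux. Because $D$ has scaling degree $\gamma-1$, this flux enters (11) multiplied by $a^{2\gamma-4}$. It only adds decaying modes to the linearisation, which by (15) consists of damped oscillators and the decaying $r_j$.

No tuning is involved. The minimum is non-degenerate and stability is an open condition, so a stable FLRW solution survives every $C^2$-small deformation of $\mathcal L$ that respects assumptions 1 and 2.

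For $N=3$, an internal $SO(3)$ would in fact remove the anisotropy. It would act continuously on the critical points of $V$, and a stable critical point is isolated, so it would be fixed. This forces $B^{\sf T}B\propto\mathbb 1$, which is the isotropic gaugid of [6].

### C. Linear perturbations

Let us take $N=3$ and a stable FLRW solution. Constant linear redefinitions of the coordinates and the fields set $G_*=\mathbb 1$ and $B=\bar B\,\mathbb 1$, with $\bar B\propto a^{-2}$. We work with vanishing shift, lapse $1+\Phi$ and spatial coframe $a(\mathbb 1+u)$, where $u$ is symmetric.

We write the perturbed comoving magnetic flux as $a^2\bar B(\mathbb 1+\beta)$, and set $D=(s/\bar B)\,d$ and $\Gamma=(\bar B^2/s)\mathcal L_{EE}$. By scaling, $q$ and $\Gamma$ are constant. To first order,
$$B=\bar B(\mathbb 1+X),\qquad W'=\frac{s}{\bar B}(\mathbb 1+qX),\qquad X=\beta+u-({\rm tr}\,u)\mathbb 1 .\tag{17}$$
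The Bianchi identities and the vector equations state that $\beta$ and $d$ are divergence free and that
$$\dot\beta=\frac1a\,{\rm curl}\,\Gamma^{-1}d,\qquad \dot d+(4-2\gamma)Hd=-\frac1a\,{\rm curl}\,(qX+u+\Phi\,\mathbb 1),\tag{18}$$
with derivatives acting on the first index. From (10), the sources of the Einstein equations are
$$\delta\rho=s\,{\rm tr}X,\qquad\delta p=w\,\delta\rho,\qquad \Pi=-s(1+C)X_T ,\tag{19}$$
where $\Pi$ is the anisotropic stress.

At large $k$, (18) describes six waves. Let $P=\mathbb 1-\hat k\hat k^{\sf T}$ and let $J$ be the matrix of the cross product with $\hat k$. The squared speeds are the eigenvalues of
$$(J^{\sf T}\Gamma^{-1}J)\,(PqP)\tag{20}$$
on matrices with $\hat k^{\sf T}\beta=0$.

The coupling to gravity introduces no growing mode at late times: *on the solution dominated by the vector fields, every Fourier mode remains bounded to the future.* To see this, set $\Phi=0$, let a prime denote ${\rm d}/{\rm d}\ln a$, and use $s=\gamma M^2H^2=-M^2\dot H$. The traceless Einstein equation, the Raychaudhuri equation and (18) become
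$$\begin{aligned}&u_T''+(3-\gamma)u_T'+\gamma(1+C)(u_T+\beta_T)=0,\\ &{\rm tr}\,u''+(2-\gamma)\,{\rm tr}\,u'+\gamma(1-\gamma)(2\,{\rm tr}\,u-{\rm tr}\beta)=0,\\ &\beta'=0,\qquad d'=-(4-2\gamma)d,\end{aligned}\tag{21}$$
up to terms whose coefficients are of order $k/aH$ or its square. All solutions of (21) are bounded, because $C>0$ and $0<\gamma<1$. The omitted coefficients are integrable in $\ln a$, since $k/aH\propto a^{\gamma-1}$. Grönwall's inequality then gives the same conclusion for the full system.

The anisotropy shows up in the equation for the GWs, $h=2u^{\rm TT}$:
$$\ddot h+3H\dot h+\frac{k^2}{a^2}h=-\frac{\rho+p}{M^2}\big[(1+C)X_T\big]^{\rm TT}.\tag{22}$$
The strain $X_T$ is gauge invariant. It is proportional to the traceless part of the scalars $F^a_{\mu\nu}F^{b\mu\nu}$, which vanishes on the background. Its helicity-0 component is $\chi N_k$, with $N_k=\hat k\hat k^{\sf T}-\frac13\mathbb 1$, and this sources $h$ through $[CN_k]^{\rm TT}$.

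*This coupling vanishes for all $\hat k$ only if $C$ is a multiple of the identity.* Indeed, in any orthonormal basis $N_1-N_2$ is transverse and traceless with respect to the third axis. A vanishing coupling thus requires $C(N_3,N_1)=C(N_3,N_2)$ and its cyclic permutations. Together with $N_1+N_2+N_3=0$, this gives $C(\Sigma)=\mu|\Sigma|^2$ for all $\Sigma$ diagonal in that basis, with $\mu=\frac32C(N_i)$ for each $i$. Any two directions are orthogonal to a common third one, so $\mu$ does not depend on the basis. Since every $\Sigma$ is diagonal in some basis, $C=\mu$.

### D. Explicit models

It remains to show that stability is compatible with an anisotropic $C$. Define
$$Z^{ab}=\tfrac12F^a_{\mu\nu}F^{b\mu\nu},\qquad\tilde Z^{ab}=\tfrac12F^a_{\mu\nu}\tilde F^{b\mu\nu},\qquad z=\tfrac13{\rm tr}Z,\qquad\hat Z=\frac Zz-\mathbb 1,$$
where $\tilde F$ is the dual field strength, and consider
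$$\mathcal L=-\Lambda^{4-2\gamma}z^{\gamma/2}\left[1+\frac{\gamma}{24}\left(\Delta(\hat Z)-(\kappa-1)\frac{{\rm tr}\,\tilde Z^2}{z^2}\right)\right].\tag{23}$$
Here $\Delta$ is a quadratic form on symmetric traceless matrices. For $\Delta\propto1$, this is a gaugid of the class studied in [6].

*For $0<\gamma<1$, $\kappa>7$ and any $\Delta$ with eigenvalues in $[1,\frac32]$, the theory (23) satisfies all the hypotheses of Sec. II B, and its six vector modes are subluminal in every direction.*

Assumptions 1–3 are immediate. On the configurations (7), $\det Z$ does not depend on $G$, so
$$V\propto\det(\mathbb 1+\hat Z)^{-\gamma/6}\left[1+\frac{\gamma}{24}\Delta(\hat Z)\right].\tag{24}$$
The matrix $\hat Z$ is a global coordinate on the space of shapes, ranging over the convex set $\mathbb 1+\hat Z>0$. Both factors have positive radial derivative away from $\hat Z=0$, because $-\ln\det(\mathbb 1+\hat Z)$ is strictly convex and stationary there. Hence $\hat Z=0$ is the only critical point.

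Around it, let $B=\bar B(\mathbb 1+X)$ and $E=\bar Be$. Then
$$z=\bar B^2\left[1+\tfrac13\left(2\,{\rm tr}X+|X|^2-|e|^2\right)\right],$$
while $\hat Z=2X_T$ and $\tilde Z/z=\pm2e_S$ at first order. Expanding (23) reproduces (13), with
$$C=1+\Delta,\qquad\Gamma e=e_A+\kappa e_S .\tag{25}$$
If $C=\mu$ is isotropic, both factors in (20) are diagonal. For $\hat k=\hat z$ they are:

| $\beta$ | $PqP$ | $J^{\sf T}\Gamma^{-1}J$ |
|---|---|---|
| transverse traceless (two modes) | $\mu$ | $1/\kappa$ |
| $\hat x\hat z^{\sf T}$, $\hat y\hat z^{\sf T}$ | $(1+\mu)/2$ | $(1+1/\kappa)/2$ |
| $P$ | $(\mu+2\gamma-2)/3$ | $1$ |
| $J$ | $1$ | $1/\kappa$ |

For $\mu=2$ all the entries are positive. For $\mu=\frac52$ and $\kappa>7$ the product in each row is below one.

In the anisotropic case $2\le C\le\frac52$, so $PqP$ lies between these two operators for every $\hat k$. It is therefore positive, and since $\Gamma>0$ the solution is stable. The eigenvalues of (20) increase with $q$ by the min-max principle, so all the squared speeds lie in $(0,1)$. This proves the statement.

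A single preferred direction $\hat n$ corresponds to
$$C(\Sigma)=\mu|\Sigma|^2+\varepsilon\,(\hat n^{\sf T}\Sigma\,\hat n)^2 ,\tag{26}$$
whose eigenvalues are $\mu$ and $\mu+\frac23\varepsilon$. For example, $\mu=2$ and $0<\varepsilon\le\frac34$ are allowed.

To estimate the size of the mixing, we use the quasi-static approximation, at leading order in $aH/k$ and first order in $\varepsilon$. None of the results above relies on this approximation. In the Newtonian gauge $u\simeq-\Psi\,\mathbb 1$ and $\Phi\simeq\Psi$, so (17) and (18) reduce to
$$\hat k^{\sf T}X=2\Psi\hat k^{\sf T},\qquad P\,qX=0 .\tag{27}$$
At zeroth order in $\varepsilon$, the scalar components give ${\rm tr}X=6\Psi-2\chi$ and $(\gamma-1){\rm tr}X=\mu\chi$. Therefore
$$\chi=\frac{1+3w}{c_L^2}\Psi,\qquad c_L^2=\frac{\mu+1+3w}{3}.\tag{28}$$

The tensor component of (27) is $[CX_T]^{\rm TT}=0$. Let $\vartheta$ be the angle between $\hat k$ and $\hat n$, and let $e^+=\hat x\hat x^{\sf T}-\hat y\hat y^{\sf T}$, with $\hat x$ along the transverse part of $\hat n$. Then
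$$X^{\rm TT}=-\frac{\varepsilon\chi}{6\mu}\sin^2\!\vartheta\,(3\cos^2\!\vartheta-1)\,e^+ .$$
Inserting this in (22) gives $h=h_+e^+$, with
$$h_+=\frac{\varepsilon(1+w)(1+3w)\,\Omega_{\rm DE}}{2\mu c_L^2}\left(\frac{aH}{k}\right)^2\sin^2\!\vartheta\,(3\cos^2\!\vartheta-1)\,\Psi .\tag{29}$$
The gravitational potential of the large-scale structure thus carries a linearly polarised tensor mode that is fully correlated with it. The angular pattern reveals $\hat n$, although the background has no shear.

## III. Discussion

We have shown that the temporally extended triad cannot give a stable realisation of the on-shell Cosmological Principle in $SO(3)$-invariant theories $\mathcal L(A,F)$. In the sense of (2), the stable parameter space sought in [2] is empty, and the mixing proposed in [1] affects only the gauge part of the potentials. The obstruction is a degeneracy of the quadratic energy, and we do not claim an exponential growth of the linear modes. Theories with non-minimal couplings, symmetrised derivatives or additional fields are not covered.

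The phenomenology that motivated those works can nevertheless be realised. In a scale-covariant gauge theory, the shape of the metric relaxes until the anisotropic stress vanishes, while the shear moduli remain anisotropic. Since $C$ and $w$ are constant, this anisotropy is not diluted relative to the dark energy that drives the expansion. Other expansion histories follow from $\mathcal L\to-f(-\mathcal L)$ with $f'>0$. This leaves the critical shapes, and hence the existence of FLRW solutions, unchanged, although stability must then be checked for each $f$.

Three limitations should be kept in mind. The Lagrangians (23) are not analytic at $F=0$, so they are effective theories around the magnetic background, and we have treated their scaling law classically. The attractor property is non-linear for Bianchi I universes, whereas inhomogeneous perturbations have been treated linearly and mode by mode. Finally, the relaxation is slow when $w$ is close to $-1$, as for the isotropic gaugid [6], so the observed isotropy will constrain the initial value of $G$. A comparison with data should include this constraint together with the signal (29).
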